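\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bW}{\overline{W}}
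\newcommand{\tV}{\widetilde{V}}

\begin{document}

\title[Langlands parameters of depth-zero supercuspidal representations]{Theta correspondence, Gan--Gross--Prasad problem and the Langlands parameters of depth-zero supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E50; Secondary 20C33, 11F27}

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ odd. We determine the enhanced $L$-parameter, in Arthur's classification, of every depth-zero supercuspidal representation of a symplectic or special orthogonal group over $F$. The answer is a closed formula in the inducing data. Lust and Stevens found the $L$-parameter up to unramified twists of its one-dimensional constituents. We remove this ambiguity and compute the character of the component group. No regularity assumption is made, and $p$ need not be large. The proof carries over to $p$-adic groups the method by which Z.~Wang normalizes Lusztig's Jordan decomposition, namely first occurrence in the theta correspondence combined with Gan--Gross--Prasad branching.
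\end{abstract}

\maketitle

\section{Introduction}

\subsection{The local Langlands correspondence in depth zero}
Let $F$ be a finite extension of $\mathbb{Q}_p$ with $p$ odd. Denote its ring of integers by $\fo$, its residue field by $\Fq$ and its Weil group by $W_F$, and fix a uniformizer $\varpi$. Let $G$ be a symplectic or special orthogonal group over $F$, not necessarily quasi-split. The local Langlands correspondence of Arthur \cite{Ar}, extended to inner forms in \cite{Mo2,MR,CZ,Is}, attaches to an irreducible representation $\pi$ of $G$ an enhanced parameter $(\phi_\pi,\eta_\pi)$. The $L$-parameter $\phi_\pi$ specifies the $L$-packet, and the character $\eta_\pi$ of its component group specifies $\pi$ inside the packet.

This correspondence is characterized by endoscopic character identities, which do not directly give the parameter of an explicitly constructed representation. The first case to consider is that of depth-zero supercuspidal representations, which are compactly induced from cuspidal representations of finite classical groups. The problem is to express $(\phi_\pi,\eta_\pi)$ in terms of these finite data.

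The closest earlier result is due to Lust and Stevens \cite{LS}. They compute $\phi_\pi$ up to unramified twists of its one-dimensional constituents, and so describe the supercuspidal members of a union of one, two or four $L$-packets. Their method computes reducibility points, which do not determine $\eta_\pi$. More is known for special families when $p$ is large. The packets of DeBacker--Reeder \cite{DR} and Kaletha \cite{Ka2}, for regular and non-singular representations, satisfy endoscopic character identities \cite{Ka1,FKS}. For unipotent representations of $\SO_{2n+1}$, Waldspurger \cite{Wa2} compared Lusztig's parametrization with that of Arthur. M\oe glin \cite{Mo1} studied stability for tame discrete parameters of $\SO_{2n+1}$. For recent work on parametrizations coming from the structure of finite reductive groups, see \cite{AMi,Fu}. To our knowledge, Arthur's enhanced parameter of a general depth-zero supercuspidal representation has not been determined. We determine it in this paper.

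\subsection{A method from finite fields}
Lusztig's Jordan decomposition for finite symplectic and orthogonal groups has a similar defect: Deligne--Lusztig characters determine it only up to a few signs. Building on work of Pan, Wang \cite{Wang} fixes these signs, for large $q$, by two tests. The first is the first occurrence index in the theta correspondence, together with the conservation relation. The second compares a representation with a neighbour in the Gan--Gross--Prasad problem, namely its first descent. A see-saw argument shows that the two tests are compatible.

We apply the same two tests to the local Langlands correspondence. The first one gives $\phi_\pi$ and the second one gives $\eta_\pi$.

\subsection{Main results}
Let $(V,Q)$ be a quadratic space over $F$ of dimension $N$. The depth-zero supercuspidal representations of $\SO(V)$ are the irreducible constituents of the restrictions of the representations
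\[
\pi=\pi(\sigma_0,\sigma_1):=\cInd_K^{\OO(V)}(\sigma_0\otimes\sigma_1).
\]
Here $K$ is the stabilizer of a vertex lattice, $\OO(\bV_0)\times\OO(\bV_1)$ is its reductive quotient, and $\sigma_i$ is an irreducible cuspidal representation of $\OO(\bV_i)$ (see Section \ref{sec:dz}).

We attach two kinds of integers to a cuspidal representation $\sigma$ of a finite orthogonal group $\OO(\bV)$. Let $n(\sigma)$ be the least $n$ such that $\sigma$ occurs in the permutation representation $\mathbb{C}[\bV^n]$. This is the first occurrence index of $\sigma$ in the theta correspondence. Put
\[
\kappa(\sigma)=\dim\bV-2n(\sigma).
\]
Next, let $\theta$ be a Galois orbit of self-dual regular characters of $\mathbb{F}_{q^{2m}}^\times$. Its multiplicity in the semisimple label of $\sigma$ has the form $k(k+1)/2$ with $k\ge0$. Put
\[
k_\theta(\sigma)=k,\qquad \lambda_\theta(\sigma)=(-1)^k(2k+1).
\]

The tame irreducible self-dual representations of $W_F$ are the four characters $\chi$ with $\chi^2=1$ and, for each $\theta$, one orthogonal representation $\rho_\theta^+$ and one symplectic representation $\rho_\theta^-$. Let $\bar\chi$ be the character of $\Fq^\times$ induced by $\chi$, and let $\sn$ be the spinor norm. Define
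\begin{equation}\label{eq:kchi}
\kappa_\chi(\pi)=\kappa\big(\sigma_0\otimes(\bar\chi\circ\sn)\big)+\chi(\varpi)\,\kappa\big(\sigma_1\otimes(\bar\chi\circ\sn)\big).
\end{equation}
For $\rho=\rho_\theta^\pm$ define
\begin{equation}\label{eq:krho}
\kappa_\rho(\pi)=
\begin{cases}
\frac12\big(\lambda_\theta(\sigma_1)-\lambda_\theta(\sigma_0)\big)&\text{if }\pm1=(-1)^N,\\[2pt]
\frac12\big(\lambda_\theta(\sigma_1)+\lambda_\theta(\sigma_0)\big)&\text{otherwise.}
\end{cases}
\end{equation}

Rescaling $Q$ by $\varpi$ interchanges $\bV_0$ and $\bV_1$. We may therefore make the following normalizations.
\begin{itemize}
\item If $N$ is odd, then $\dim\bV_1$ is even.
\item If $N$ is even, we use the Whittaker datum which \cite{GGP} attaches to the pair $V\subset V\perp\langle1\rangle$. The other data are obtained by rescaling $Q$. We put $\disc V=(-1)^{N/2}\prod_iQ(e_i)$ for an orthogonal basis $(e_i)$.
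\end{itemize}
Let $S_a$ be the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb{C})$.

\begin{theorem}\label{main1}
Let $\pi=\pi(\sigma_0,\sigma_1)$, and let $(\phi_\pi,\eta_\pi)$ be the enhanced parameter of the irreducible constituents of $\pi|_{\SO(V)}$.
\begin{enumerate}
\item We have
\[
\phi_\pi=\bigoplus_{\rho}\ \bigoplus_{\substack{0<a<|\kappa_\rho(\pi)|\\ a\not\equiv\kappa_\rho(\pi)\ (\mathrm{mod}\ 2)}}\rho\boxtimes S_a,
\]
where $\rho$ runs over the tame irreducible self-dual representations of $W_F$.
\item View an element $x$ of the component group as a set of summands of $\phi_\pi$. Then $\eta_\pi(x)=\prod_{\rho\boxtimes S_a\in x}e(\rho,a)$, where
\[
e(\rho,a)=
\begin{cases}
(-1)^{a/2}&\text{if $a$ is even},\\
(-1)^{(a-1)/2}\sgn\kappa_\rho(\pi)&\text{if $a$ is odd and }\dim\rho>1,\\
(-1)^{(a-1)/2}\rho(\disc V)\sgn\kappa_\rho(\pi)&\text{if $a$ is odd and }\dim\rho=1.
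\end{cases}
\]
\end{enumerate}
\end{theorem}

Thus the absolute values of the integers $\kappa_\rho(\pi)$ give the $L$-packet, and their signs give the position of $\pi$ in it.

Now let $W$ be a symplectic space over $F$. A depth-zero supercuspidal representation $\pi$ of $\Sp(W)$ is compactly induced from a cuspidal representation $\sigma_0\otimes\sigma_1$ of $\Sp(\bW_0)\times\Sp(\bW_1)$. For $\epsilon=\pm$, let $\sigma_i^\epsilon$ be the first nonzero theta lift of $\sigma_i$ to the finite even orthogonal groups of type $\epsilon$. Let $V^\epsilon$ be the quadratic space on whose orthogonal group $\pi^\epsilon=\pi(\sigma_0^\epsilon,\sigma_1^\epsilon)$ is defined. The Whittaker datum of $\Sp(W)$ is fixed in Section \ref{sec:sp}.

\begin{theorem}\label{main2}
There is a sign $\epsilon$ such that $l:=\dim V^\epsilon-\dim W-1$ is positive. For any such sign, $\phi_\pi$ is obtained by deleting the summand $\mathbf{1}\boxtimes S_l$ from the parameter $\phi_{\pi^\epsilon}$ of Theorem \ref{main1}(1), and $\eta_\pi$ is given by the formula of Theorem \ref{main1}(2) for $\pi^\epsilon$.
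\end{theorem}

Let us outline the proof of Theorem \ref{main1}. Comparing the finite and the $p$-adic conservation relations shows that first occurrence indices add under compact induction. This gives (1). For (2), we construct a tempered neighbour $\Pi$ of $\pi$ on $\OO(V\perp\langle1\rangle)$, by enlarging $\bV_0$ and leaving $\sigma_1$ unchanged. The local Gross--Prasad theorem then expresses $\eta_\pi$ through root numbers of $\phi_\pi\otimes\phi_\Pi$. To evaluate them we must know how $k_\theta$ changes under finite branching. We obtain this from the $p$-adic theorem itself, by varying $\sigma_1$ (Proposition \ref{branch}). For this reason no assumption on $q$ is needed.

Gross and Reeder \cite{GR} related tame root numbers to finite branching in the opposite direction, in order to test the Gross--Prasad conjecture on regular packets. We use Arthur's classification and its consequences as they are stated in the literature, so our theorems share whatever hypotheses that classification rests on. Unitary groups and representations of positive depth are not treated.

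The paper is organized as follows. Section \ref{sec:dz} describes the depth-zero supercuspidal representations. Section \ref{sec:llc} recalls the Langlands correspondence and the theorem of Lust and Stevens. In Section \ref{sec:theta} we compute first occurrence indices and prove Theorem \ref{main1}(1). Section \ref{sec:ggp} contains the root number calculation and the construction of the neighbour. We prove Theorem \ref{main1}(2) in Section \ref{sec:eta}, and Theorem \ref{main2} in Section \ref{sec:sp}.

\section{Depth-zero supercuspidal representations}\label{sec:dz}

All representations are complex, and those of $p$-adic groups are smooth.

\subsection{Tame self-dual representations}\label{sec:tame}
Let $E/F$ be unramified of degree $2m$, and let $E_0$ be the intermediate field with $[E:E_0]=2$. Let $\theta$ be a character of $\mathbb{F}_{q^{2m}}^\times$ with $2m$ distinct Galois conjugates and with $\theta^{q^m}=\theta^{-1}$. We use the same letter for its Galois orbit. Let $\mu^\pm$ be the character of $E^\times$ which inflates $\theta$ on the units and sends $\varpi$ to $\pm1$. Put
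\[
\rho_\theta^\pm=\Ind_{W_E}^{W_F}\mu^\pm .
\]
Then $\rho_\theta^+$ is orthogonal, $\rho_\theta^-$ is symplectic, and both have unramified determinant. Every tame irreducible self-dual representation of dimension greater than one is of this form.

\subsection{Cuspidal representations of finite orthogonal groups}\label{sec:fin}
Let $\bV$ be a nondegenerate quadratic space over $\Fq$, possibly zero. An irreducible representation $\sigma$ of $\OO(\bV)$ is called \emph{cuspidal} if its Jacquet module for the stabilizer of every nonzero isotropic subspace vanishes. In particular, a hyperbolic plane has no cuspidal representations.

The constituents of $\sigma|_{\SO(\bV)}$ lie in Lusztig series of semisimple elements $s$ of the dual group, and the eigenvalues of $s$ depend only on $\sigma$. We identify $\theta$ with the orbit of eigenvalues that labels the cuspidal representation of $\GL_{2m}(\Fq)$ attached to $\theta$. This orbit contributes a unitary group over $\mathbb{F}_{q^m}$ to the centralizer of $s$. By Lusztig's classification \cite{Lu}, its multiplicity is a triangular number, which defines $k_\theta(\sigma)$.

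Given $\theta$ and $h\ge1$, there is a cuspidal $\sigma$ with $\dim\bV$ even and $k_\theta(\sigma)=h$. Indeed, take $s$ with centralizer $\mathrm{U}_{h(h+1)/2}(q^m)$, and take the cuspidal unipotent character of this group.

\subsection{Vertex lattices}
For a lattice $L\subset V$, let $L^\sharp$ be its dual for the polar form of $Q$. We call $L$ a \emph{vertex lattice} if $\varpi L^\sharp\subset L\subset L^\sharp$. The spaces
\[
\bV_0=L/\varpi L^\sharp,\qquad \bV_1=L^\sharp/L
\]
carry the reductions of $Q$ and of $\varpi Q$, respectively. Every pair $(\bV_0,\bV_1)$ comes from a pair $(V,L)$, unique up to isometry. The stabilizer $K$ of $L$ in $\OO(V)$ maps onto $\OO(\bV_0)\times\OO(\bV_1)$, with pro-$p$ kernel $K_+$.

If $\sigma_0$ and $\sigma_1$ are cuspidal, then $\pi=\pi(\sigma_0,\sigma_1)$ is irreducible and supercuspidal. The constituents of these representations on $\SO(V)$ exhaust its depth-zero supercuspidal representations; see \cite{MP} and \cite{LS}. As usual, the split torus $\SO_{1,1}$ is excluded. The centre is compact, so $\pi$ is injective among smooth representations. By Frobenius reciprocity, for any smooth representation $X$ of $\OO(V)$,
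\begin{equation}\label{eq:summand}
\Hom_K(\sigma_0\otimes\sigma_1,X)\neq0\quad\Longrightarrow\quad\pi\text{ is a direct summand of }X .
\end{equation}

We normalize the spinor norm so that the reflection in $v$ has spinor norm $Q(v)$, over both $F$ and $\Fq$.

\begin{lemma}\label{twist}
Let $\chi$ be a character of $F^\times$ with $\chi^2=1$, and write $\chi(\varpi)=(-1)^j$. Then
\[
\pi(\sigma_0,\sigma_1)\otimes(\chi\circ\sn)=\pi\big(\sigma_0\otimes(\bar\chi\circ\sn),\ \sigma_1\otimes(\bar\chi\circ\sn)\otimes{\det}^j\big).
\]
\end{lemma}
\begin{proof}
The character $\chi\circ\sn$ is trivial on $K_+$, since $p$ is odd. The quotient $K/K_+$ is generated by reflections. A reflection of $\bV_0$ lifts to the reflection in a vector $v$ with $Q(v)\in\fo^\times$. A reflection of $\bV_1$ lifts to the reflection in a vector $v$ with $\varpi Q(v)\in\fo^\times$. Evaluating $\chi(Q(v))$ in the two cases gives the formula.
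\end{proof}

\section{The local Langlands correspondence}\label{sec:llc}

\subsection{Enhanced parameters}
We regard a parameter as a representation $\phi$ of $W_F\times\mathrm{SL}_2(\mathbb{C})$. For $\SO(V)$ it is symplectic of dimension $N-1$ if $N$ is odd. If $N$ is even, it is orthogonal of dimension $N$, and $\det\phi$ is the quadratic character attached to $\disc V$. For $\Sp(W)$ it is orthogonal of dimension $\dim W+1$.

For $N$ even, Arthur's correspondence parametrizes $\OO(V)$-orbits of representations of $\SO(V)$. Hence every irreducible representation $\pi$ of $\OO(V)$ has a well-defined enhanced parameter $(\phi_\pi,\eta_\pi)$, that of its constituents on $\SO(V)$.

If $\phi$ is discrete, its component group $A_\phi$ consists of the sets $x$ of irreducible summands whose direct sum $\phi^x$ has even dimension. The group law is symmetric difference. We write $\eta(\phi^x)$ for $\eta(x)$.

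We need three standard properties; see \cite{Ar,Mo2,Xu,AG}.

\begin{itemize}
\item[(L1)] Let $\tau$ be a tempered representation of a general linear group and let $\pi'$ be tempered. Then $\tau\rtimes\pi'$ is semisimple. Its summands are tempered, with $L$-parameter $\phi_\tau\oplus\phi_{\pi'}\oplus\phi_\tau^\vee$.

\item[(L2)] (M\oe glin.) Let $\pi$ be supercuspidal. For each irreducible self-dual representation $\rho$ of $W_F$ there is an integer $t_\rho(\pi)\geq0$, which is even if and only if $\rho$ has the same type as $\phi_\pi$, such that
\[
\phi_\pi=\bigoplus_\rho\ \bigoplus_{\substack{0<a<t_\rho(\pi)\\ a\not\equiv t_\rho(\pi)\ (\mathrm{mod}\ 2)}}\rho\boxtimes S_a .
\]
Identifying $\rho$ with a supercuspidal representation of a general linear group, $t_\rho(\pi)/2$ is the nonnegative real number $s$ at which $\rho|\cdot|^s\rtimes\pi$ is reducible. With the convention $S_0=0$, we have
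\[
\eta_\pi(\rho\boxtimes S_a\oplus\rho\boxtimes S_{a-2})=-1\quad\text{whenever $\rho\boxtimes S_a\subset\phi_\pi$ and $a\ge2$}.
\]

\item[(L3)] If $\chi^2=1$, then $\phi_{\pi\otimes(\chi\circ\sn)}=\phi_\pi\otimes\chi$.
\end{itemize}
We use (L3) only for supercuspidal representations and for summands of representations unitarily induced from them. In these cases it follows from (L1) and (L2), because the spinor norm restricts to the determinant on the general linear factors of a Levi subgroup.

\subsection{The theorem of Lust and Stevens}
We use the following part of their computation of reducibility points.

\begin{theorem}[\cite{LS}]\label{LS}
Let $\pi=\pi(\sigma_0,\sigma_1)$. Then $\phi_\pi$ is tame. For each $\theta$, writing $k_i=k_\theta(\sigma_i)$, we have
\[
\big\{t_{\rho_\theta^+}(\pi),\ t_{\rho_\theta^-}(\pi)\big\}=\big\{k_0+k_1+1,\ |k_0-k_1|\big\}.
\]
\end{theorem}

The two numbers on the right have opposite parity, so (L2) tells us which belongs to $\rho_\theta^+$. Since $\lambda_\theta\equiv1\pmod4$, the first expression in \eqref{eq:krho} is even and the second is odd. Their absolute values are the two numbers above. Therefore
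\begin{equation}\label{eq:trho}
t_\rho(\pi)=|\kappa_\rho(\pi)|\qquad\text{for }\rho=\rho_\theta^\pm .
\end{equation}
The number of summands of $\phi_\pi$ involving $\rho_\theta^+$ or $\rho_\theta^-$ is
\begin{equation}\label{eq:count}
\Big\lfloor\frac{k_0+k_1+1}{2}\Big\rfloor+\Big\lfloor\frac{|k_0-k_1|}{2}\Big\rfloor=\max(k_0,k_1).
\end{equation}

A quadratic character and its unramified quadratic twist have the same type, so parity cannot separate them. This is the source of the ambiguity in \cite{LS}.

\section{Theta correspondence}\label{sec:theta}

\subsection{First occurrence and conservation relations}
For the dual pair formed by $\OO(V)$ and a symplectic group of rank $n$, the Weil representation is realized on the Schwartz space $\CS(V^n)$, with $\OO(V)$ acting through its action on $V$. For an irreducible representation $\pi$ of $\OO(V)$, let $n(\pi)$ be the least $n$ such that $\pi$ is a quotient of $\CS(V^n)$. Put
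\[
\kappa(\pi)=\dim V-2n(\pi).
\]
Over $\Fq$ we use the same normalization, which is the modified Weil representation of \cite{MQZ}.

\begin{theorem}[Conservation relations]\label{cons}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{SZ})} For every irreducible $\pi$ of $\OO(V)$, we have $n(\pi)+n(\pi\otimes\det)=\dim V$.
\item \textup{(\cite{Pan}, \cite[Theorem 1.1]{MQZ})} For every cuspidal $\sigma$ of $\OO(\bV)$, we have $n(\sigma)+n(\sigma\otimes\det)=\dim\bV$.
\end{enumerate}
Equivalently, twisting by $\det$ changes the sign of $\kappa$.
\end{theorem}

The link with $L$-parameters is as follows.

\begin{theorem}\label{AGS}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 4.1]{AG})} If $\pi$ is supercuspidal, then $t_{\mathbf 1}(\pi)=|\kappa(\pi)|$.
\item \textup{(\cite[Theorem 1.4]{GS}, \cite[Theorem 4.1]{AG})} Let $\dim V$ be odd and let $\Pi$ be an irreducible tempered representation of $\OO(V)$. Then
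\[
\sgn\kappa(\Pi)=\Pi(-1)\,\epsilon(V)\,\varepsilon(\tfrac12,\phi_\Pi).
\]
Here $\Pi(-1)$ is the central sign, and $\epsilon(V)=1$ or $-1$ according as $\SO(V)$ is split or not.
\end{enumerate}
\end{theorem}

\subsection{First occurrence in depth zero}
The next result is a form of Pan's theorem on the depth-zero theta correspondence \cite{Pan}. It is sensitive to twists by characters, so we give a direct proof in our normalization.

\begin{proposition}\label{add}
We have $\kappa(\pi(\sigma_0,\sigma_1))=\kappa(\sigma_0)+\kappa(\sigma_1)$.
\end{proposition}
\begin{proof}
Write $\pi=\pi(\sigma_0,\sigma_1)$. Let $\CS(n_0,n_1)\subset\CS(V^{n_0+n_1})$ be the space of functions supported on $L^{n_0}\times(L^\sharp)^{n_1}$ and invariant under translation by $(\varpi L^\sharp)^{n_0}\times L^{n_1}$. As a representation of $K$,
\[
\CS(n_0,n_1)\cong\mathbb{C}[\bV_0^{\,n_0}]\otimes\mathbb{C}[\bV_1^{\,n_1}].
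\]
Taking $n_i=n(\sigma_i)$ and using \eqref{eq:summand}, we get
\[
n(\pi)\le n(\sigma_0)+n(\sigma_1).
\]
Since $\pi\otimes\det=\pi(\sigma_0\otimes\det,\sigma_1\otimes\det)$, we also get
\[
n(\pi\otimes\det)\le n(\sigma_0\otimes\det)+n(\sigma_1\otimes\det).
\]
By Theorem \ref{cons}, the two left sides add up to $\dim V$, and so do the two right sides. Hence both inequalities are equalities.
\end{proof}

\subsection{Proof of Theorem \ref{main1}(1)}
Let $\chi^2=1$. Lemma \ref{twist}, Proposition \ref{add} and Theorem \ref{cons}(2) give
\begin{equation}\label{eq:kappatwist}
\kappa\big(\pi\otimes(\chi\circ\sn)\big)=\kappa_\chi(\pi).
\end{equation}
By (L3) and Theorem \ref{AGS}(1),
\[
t_\chi(\pi)=t_{\mathbf 1}\big(\pi\otimes(\chi\circ\sn)\big)=|\kappa_\chi(\pi)|.
\]
Together with \eqref{eq:trho}, the tameness of $\phi_\pi$ and (L2), this proves Theorem \ref{main1}(1). \qed

\section{Gan--Gross--Prasad problem}\label{sec:ggp}

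\subsection{The local Gross--Prasad theorem}
Let $M$ be a symplectic and $M'$ an orthogonal representation of $W_F\times\mathrm{SL}_2(\mathbb{C})$. Put
\[
\CE(M,M')=\CE(M',M)=\varepsilon(\tfrac12,M\otimes M')\cdot(\det M')(-1)^{\frac12\dim M}.
\]
This sign does not depend on the additive character, and it is multiplicative in direct sums in each variable. The identity $\varepsilon(\frac12,R\oplus R^\vee)=(\det R)(-1)$ gives
\begin{equation}\label{eq:hyp}
\CE(M'',R\oplus R^\vee)=1
\end{equation}
for every $R$ and every symplectic or orthogonal $M''$ of even dimension.

Let $\tV=V\perp Fe$ with $Q(e)=1$. We use the following half of the conjecture of Gross and Prasad, as formulated in \cite[\S17]{GGP}.

\begin{theorem}[Waldspurger \cite{Wa1}]\label{GP}
Let $\Pi$ and $\pi$ be irreducible tempered representations of $\OO(\tV)$ and $\OO(V)$, with $\Hom_{\SO(V)}(\Pi,\pi)\neq0$. Then
\[
\eta_\pi(x)=\CE(\phi_\pi^x,\phi_\Pi)\qquad\text{for all }x\in A_{\phi_\pi}.
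\]
\end{theorem}

\subsection{Tame root numbers}
The following lemma extends the calculation for regular parameters in \cite{GR}. Write $c(\chi)=0$ or $1$ according as $\chi$ is unramified or ramified.

\begin{lemma}\label{root}
Let $\rho=\rho_\theta^\pm$, and let $\rho'$ be tame, irreducible and self-dual. Assume that $\rho\boxtimes S_a$ and $\rho'\boxtimes S_b$ have opposite types. There is a sign $w_\theta$, depending only on $\theta$, such that
\[
\CE(\rho\boxtimes S_a,\rho'\boxtimes S_b)=
\begin{cases}
(-1)^{\min(a,b)}&\text{if }\rho'\in\{\rho_\theta^+,\rho_\theta^-\},\\
\big((-1)^{c(\rho')}w_\theta\big)^a&\text{if $\rho=\rho_\theta^-$ and }\dim\rho'=1,\\
1&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Use an additive character $\psi_0$ of conductor $\fo$, and omit the argument $\frac12$. Let $I\subset W_F$ be the inertia group. For a unitary representation $R$ of $W_F$,
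\[
\varepsilon(R\boxtimes S_d)=\varepsilon(R)^d\det(-\mathrm{Frob}\mid R^I)^{d-1}.
\]
The product $S_a\otimes S_b$ has $\min(a,b)$ irreducible summands. Hence
\begin{equation}\label{eq:CG}
\varepsilon\big((\rho\boxtimes S_a)\otimes(\rho'\boxtimes S_b)\big)=\varepsilon(\rho\otimes\rho')^{ab}\,\delta^{\,ab-\min(a,b)},
\end{equation}
where $\delta=\det(-\mathrm{Frob}\mid(\rho\otimes\rho')^I)$.

The space $(\rho\otimes\rho')^I$ is zero unless $\rho'\in\{\rho_\theta^\pm\}$. In that case the characteristic polynomial of Frobenius on it is $X^{2m}-1$ if $\rho'=\rho$, and $X^{2m}+1$ if $\rho'\neq\rho$. So $\delta=-1$ if $\rho'=\rho$, and $\delta=1$ otherwise.

\emph{Case 1: $ab$ is even.} Recall that $\rho$ has even dimension and unramified determinant. Thus
\[
\varepsilon(\rho\otimes\rho')^2=\det(\rho\otimes\rho')(-1)=1 .
\]
The normalizing factor in $\CE$ is either a power of $(\det\rho)(-1)=1$ or equal to $(\det\rho')(-1)^{abm}=1$. By \eqref{eq:CG}, the value of $\CE$ is $\delta^{\min(a,b)}$. If $\rho$ and $\rho'$ have opposite types, then $a$ and $b$ are both even. The formula follows in every case.

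\emph{Case 2: $a$ and $b$ are odd.} Then $\rho$ and $\rho'$ have opposite types, so $\delta=1$, and the value of $\CE$ is $\CE(\rho,\rho')$. If $\rho'$ is symplectic, it has dimension greater than one, and we may interchange $\rho$ and $\rho'$. So assume that $\rho=\rho_\theta^-$ and that $\rho'$ is orthogonal.

Use the notation of Section \ref{sec:tame}. Put $R=\mu^-\otimes\rho'|_{W_E}$ and $\psi_E=\psi_0\circ\mathrm{tr}_{E/F}$. Since $E/F$ is unramified, $\varepsilon(\rho\otimes\rho')=\varepsilon(R,\psi_E)$. Choose a unit $\Delta$ of $E$ with $\mathrm{tr}_{E/E_0}\Delta=0$. The twist $R^+=\mu^+\otimes\rho'|_{W_E}$ is conjugate-orthogonal for $E/E_0$, and $x\mapsto\psi_E(\Delta x)$ is trivial on $E_0$. By the theorem of Fr\"ohlich--Queyrut and Deligne (see \cite[\S5]{GGP}), the root number of $R^+$ for this additive character is $1$. Changing the additive character back, and twisting by the unramified quadratic character, we obtain
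\[
\varepsilon(\rho\otimes\rho')=(-1)^{\mathrm{cond}(R)}\,\theta(\Delta)^{\dim\rho'}\,(\det\rho')(N_{E/F}\Delta).
\]
Here $\theta(\Delta)=\pm1$. The Artin conductor $\mathrm{cond}(R)$ is $\dim\rho'-1$ if $\rho'=\rho_\theta^+$, and is $\dim\rho'$ otherwise.

If $\dim\rho'>1$, then $\dim\rho'$ is even and $\det\rho'$ is unramified. So $\CE(\rho,\rho')$ is $-1$ for $\rho'=\rho_\theta^+$, and is $1$ otherwise.

If $\rho'=\chi$ is an unramified character, then $\CE(\rho,\chi)=-\theta(\Delta)$. We take this sign to be $w_\theta$.

If $\chi$ is ramified, then $\chi(N_{E/F}\Delta)$ is the quadratic residue symbol of $\Delta$ in $\mathbb{F}_{q^{2m}}$. As $\Delta^{q^m-1}=-1$ in the residue field, this symbol is $(-1)^{(q^m+1)/2}=-\chi(-1)^m$. The normalizing factor is $\chi(-1)^m$. Hence $\CE(\rho,\chi)=-w_\theta$.
\end{proof}

\subsection{A neighbour of a depth-zero representation}\label{sec:nb}
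Fix a cuspidal representation $\sigma_0$ of $\OO(\bV_0)$. Choose an irreducible representation $\tilde\sigma$ of $\OO(\bV_0\perp\langle1\rangle)$ whose restriction to $\OO(\bV_0)$ contains $\sigma_0$. By Harish-Chandra theory, $\tilde\sigma$ occurs in a representation parabolically induced from a cuspidal representation
\[
\bar\tau_1\otimes\cdots\otimes\bar\tau_r\otimes\sigma_0'\quad\text{of}\quad\GL_{j_1}(\Fq)\times\cdots\times\GL_{j_r}(\Fq)\times\OO(\bV_0').
\]
Note that $\dim\bV_0'\not\equiv\dim\bV_0\pmod 2$. It is important that these choices are made without reference to $\sigma_1$.

\begin{proposition}\label{nb}
Let $\sigma_1$ be any cuspidal representation of a finite orthogonal group. Put $\pi=\pi(\sigma_0,\sigma_1)$ and $\pi'=\pi(\sigma_0',\sigma_1)$. There are unitary supercuspidal representations $\tau_i$ of $\GL_{j_i}(F)$ and an irreducible summand $\Pi$ of $\tau_1\times\cdots\times\tau_r\rtimes\pi'$, on $\OO(\tV)$, such that
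\[
\Hom_{\OO(V)}(\Pi,\pi)\neq0 .
\]
Consequently,
\begin{equation}\label{eq:eta}
\eta_\pi(x)=\CE(\phi_\pi^x,\phi_\Pi)=\CE(\phi_\pi^x,\phi_{\pi'})\qquad(x\in A_{\phi_\pi}).
\end{equation}
\end{proposition}
\begin{proof}
The lattice $L\perp\fo e$ is a vertex lattice in $\tV$, with reductions $\bV_0\perp\langle1\rangle$ and $\bV_1$. Let $\widetilde K$ be its stabilizer. Lift the finite parabolic subgroup used above to a parabolic subgroup $P$ of $\OO(\tV)$, with a Levi decomposition compatible with the lattice. Let $\tau_i$ be a unitary depth-zero supercuspidal representation containing $\bar\tau_i$.

In $\tau_1\times\cdots\times\tau_r\rtimes\pi'$, consider the $\widetilde K_+$-invariant functions supported on $P\widetilde K$. As a representation of $\widetilde K/\widetilde K_+$, they contain the representation parabolically induced from $\bar\tau_1\otimes\cdots\otimes\bar\tau_r\otimes\sigma_0'\otimes\sigma_1$. Hence they contain $\tilde\sigma\otimes\sigma_1$. By (L1), some irreducible summand $\Pi$ contains $\tilde\sigma\otimes\sigma_1$.

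We have $K\subset\widetilde K$, compatibly with the maps to the finite groups. So $\Pi|_K$ contains $\sigma_0\otimes\sigma_1$. By \eqref{eq:summand}, $\pi$ is a direct summand of $\Pi|_{\OO(V)}$. Formula \eqref{eq:eta} now follows from Theorem \ref{GP}, (L1) and \eqref{eq:hyp}.
\end{proof}

\begin{corollary}\label{etaform}
Assume that $\dim\bV_1$ is even if $N$ is odd. Let $\rho=\rho_\theta^\pm$ and $\rho\boxtimes S_a\subset\phi_\pi$. Then
\[
\eta_\pi(\rho\boxtimes S_a)=\prod_{\substack{\rho'\boxtimes S_b\subset\phi_{\pi'}\\ \rho'\in\{\rho_\theta^+,\rho_\theta^-\}}}(-1)^{\min(a,b)} .
\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{root} to \eqref{eq:eta}. We must show that the summands $\chi\boxtimes S_b$ of $\phi_{\pi'}$ with $\dim\chi=1$ contribute $1$ in total. They can contribute only if $\rho$ is symplectic and $a$ is odd. In that case $N$ is odd, $\phi_{\pi'}$ is orthogonal of even dimension, and all these $b$ are odd.

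The remaining summands of $\phi_{\pi'}$ have even dimension and unramified determinant. So the number of summands $\chi\boxtimes S_b$ is even, and the factors $w_\theta$ cancel. Since $\dim\bV_1$ is even, the quadratic space of $\pi'$ has discriminant of even valuation, so $\det\phi_{\pi'}$ is unramified. Hence the number of summands with $\chi$ ramified is also even, and the factors $(-1)^{c(\chi)}$ cancel.
\end{proof}

\subsection{Branching of cuspidal supports}
The next statement concerns finite groups only. For large $q$, branching laws of this kind are obtained by finite methods in \cite{Wang1,Wang}. We prove what we need for all odd $q$.

\begin{proposition}\label{branch}
Let $k=k_\theta(\sigma_0)$ and $k'=k_\theta(\sigma_0')$. Then either $k'=k\pm1$, or $k=k'=0$.
\end{proposition}
\begin{proof}
Choose $h>k+k'$. By Section \ref{sec:fin}, there is a cuspidal $\sigma_1$ with $\dim\bV_1$ even and $k_\theta(\sigma_1)=h$. Form $\pi$ and $\pi'$ with this auxiliary $\sigma_1$.

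Let $\rho=\rho_\theta^\pm$. The parameters of $\pi$ and $\pi'$ have opposite types, so $t_\rho(\pi)$ and $t_\rho(\pi')$ have opposite parity. We claim that
\begin{equation}\label{eq:ineq}
t_\rho(\pi')\ge t_\rho(\pi)-1 .
\end{equation}
If $t_\rho(\pi)\le2$, this follows from the parity. Otherwise put $a=t_\rho(\pi)-1\ge2$. By (L2),
\[
\eta_\pi(\rho\boxtimes S_a)\,\eta_\pi(\rho\boxtimes S_{a-2})=-1 .
\]
The integer $\min(a,b)+\min(a-2,b)$ is odd only for $b=a-1$. By Corollary \ref{etaform}, $\phi_{\pi'}$ therefore contains $\rho'\boxtimes S_{a-1}$ for some $\rho'\in\{\rho_\theta^\pm\}$. Comparing types gives $\rho'=\rho$. Hence $t_\rho(\pi')\ge a$, which proves \eqref{eq:ineq}.

By Theorem \ref{LS}, the two values of $t_\rho(\pi)$ are $h+k+1$ and $h-k$, and the two values of $t_\rho(\pi')$ are $h+k'+1$ and $h-k'$.

Suppose that $k\equiv k'\pmod2$. By parity, the $\rho$ with $t_\rho(\pi)=h+k+1$ has $t_\rho(\pi')=h-k'$. Then \eqref{eq:ineq} gives $k+k'\le0$.

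Suppose that $k\not\equiv k'\pmod2$. Then the two larger values belong to the same $\rho$, and so do the two smaller ones. Now \eqref{eq:ineq} gives $k'\ge k-1$ and $k'\le k+1$.
\end{proof}

\section{The character of the component group}\label{sec:eta}

We now prove Theorem \ref{main1}(2). The group $A_{\phi_\pi}$ is generated by the elements of the following three kinds that it contains:
\begin{itemize}
\item[(a)] $\rho\boxtimes S_a\oplus\rho\boxtimes S_{a-2}$, with $a\ge2$;
\item[(b)] $\rho\boxtimes S_1$, with $\dim\rho>1$;
\item[(c)] $\chi\boxtimes S_1\oplus\chi'\boxtimes S_1$, with $\chi\ne\chi'$ quadratic or trivial characters.
\end{itemize}
On (a), both $\eta_\pi$ and the formula of the theorem take the value $-1$, by (L2). For (b) and (c), let $\pi'$ and $\Pi$ be as in Proposition \ref{nb}.

\subsection{Constituents of dimension greater than one}
Let $\rho=\rho_\theta^\pm$, and suppose that $\rho\boxtimes S_1\subset\phi_\pi$. Write $k_i=k_\theta(\sigma_i)$ and $k'=k_\theta(\sigma_0')$. The representation $\rho$ has the type of $\phi_\pi$, so
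\[
\kappa_\rho(\pi)=\tfrac12\big(\lambda_\theta(\sigma_1)-\lambda_\theta(\sigma_0)\big).
\]
This number is nonzero, so $k_0\ne k_1$. By Corollary \ref{etaform} with $a=1$, and by \eqref{eq:count} applied to $\pi'$,
\[
\eta_\pi(\rho\boxtimes S_1)=(-1)^{\max(k',k_1)} .
\]

If $k_0>k_1$, Proposition \ref{branch} gives $k'=k_0\pm1\ge k_1$. Hence
\[
\eta_\pi(\rho\boxtimes S_1)=(-1)^{k_0+1}=-\sgn\lambda_\theta(\sigma_0)=\sgn\kappa_\rho(\pi).
\]
If $k_0<k_1$, it gives $k'\le k_0+1\le k_1$. Hence
\[
\eta_\pi(\rho\boxtimes S_1)=(-1)^{k_1}=\sgn\lambda_\theta(\sigma_1)=\sgn\kappa_\rho(\pi).
\]
This proves the formula on (b).

\subsection{One-dimensional constituents}
Elements of kind (c) occur only when $N=2n$ is even. Their signs are governed by first occurrence, as in \cite{AG}. We derive them by a see-saw argument in order to keep track of the Whittaker datum.

For $\chi^2=1$, write $\pi_\chi$ and $\Pi_\chi$ for the twists by $\chi\circ\sn$. Then $\pi_\chi$ is a quotient of $\Pi_\chi|_{\OO(V)}$. We have $\CS(\tV^j)=\CS(V^j)\otimes\CS(F^j)$, and $\OO(V)$ acts only on the first factor. Therefore
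\[
n(\Pi_\chi)\ge n(\pi_\chi),\qquad n(\Pi_\chi\otimes\det)\ge n(\pi_\chi\otimes\det).
\]
By Theorem \ref{cons}(1), the left sides add up to $N+1$ and the right sides add up to $N$. Thus $n(\Pi_\chi)-n(\pi_\chi)$ is $0$ or $1$. By \eqref{eq:kappatwist}, this means that
\[
\kappa(\Pi_\chi)=\kappa_\chi(\pi)\pm1 .
\]
If $\chi\boxtimes S_1\subset\phi_\pi$, then $\kappa_\chi(\pi)$ is even and nonzero. It follows that $\sgn\kappa(\Pi_\chi)=\sgn\kappa_\chi(\pi)$.

The element $-1\in\OO(\tV)$ is the product of the reflections in an orthogonal basis, so its spinor norm is $(-1)^n\disc V$. Theorem \ref{AGS}(2) and (L3) now give
\begin{align*}
\sgn\kappa_\chi(\pi)&=\Pi(-1)\,\epsilon(\tV)\,\chi(\disc V)\,\chi(-1)^n\,\varepsilon(\tfrac12,\phi_\Pi\otimes\chi)\\
&=\Pi(-1)\,\epsilon(\tV)\,\chi(\disc V)\,\CE(\chi,\phi_\Pi).
\end{align*}
The factor $\Pi(-1)\epsilon(\tV)$ does not depend on $\chi$. By \eqref{eq:eta},
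\[
\eta_\pi(\chi\boxtimes S_1\oplus\chi'\boxtimes S_1)=\chi(\disc V)\sgn\kappa_\chi(\pi)\cdot\chi'(\disc V)\sgn\kappa_{\chi'}(\pi).
\]
This proves the formula on (c), and completes the proof of Theorem \ref{main1}. \qed

\subsection{Examples}

\begin{example}
Let $\dim\bV_0=1$ and let $\bV_1$ be the anisotropic plane, so that $\SO(V)=D^\times/F^\times$ for the quaternion division algebra $D$. If $\sigma_0$ and $\sigma_1$ are trivial, then $\kappa(\sigma_0)=1$ and $\kappa(\sigma_1)=2$. Thus $\kappa_{\mathbf 1}(\pi)=3$ and $\phi_\pi=\mathbf{1}\boxtimes S_2$. Replacing $\sigma_1$ by $\det$ changes $\kappa(\sigma_1)$ to $-2$, and twists $\phi_\pi$ by the unramified quadratic character. This is the smallest instance of the ambiguity that Theorem \ref{main1}(1) removes.
\end{example}

\begin{example}
Fix $\theta$ with $m=1$, and let $\rho=\rho_\theta^-$. Consider two representations of the non-split group $\SO_9$ whose semisimple labels involve only $\theta$. The first has
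\[
(\dim\bV_0,\dim\bV_1)=(7,2),\qquad(k_0,k_1)=(2,1),
\]
and the second has
\[
(\dim\bV_0,\dim\bV_1)=(3,6),\qquad(k_0,k_1)=(1,2).
\]
Then $\kappa_\rho=-4$ and $\kappa_\rho=4$, respectively. Both have the $L$-parameter $\rho\boxtimes S_1\oplus\rho\boxtimes S_3$. They are singular and not unipotent, and neither reducibility points nor the inner form tell them apart. Theorem \ref{main1}(2) assigns the signs $(-,+)$ to the first and $(+,-)$ to the second.
\end{example}

\begin{remark}
Here is a check which was not used in the proof. A direct calculation shows that the product of the signs $e(\rho,a)$ over the summands involving $\rho_\theta^\pm$ is $(-1)^{k_1(k_1+1)/2}$. This is the contribution of $\theta$ to the Witt type of $\bV_1$. It agrees with the fact that, for odd $N$, the value of $\eta_\pi$ on the centre is $1$ exactly when $\SO(V)$ is split.
\end{remark}

\section{Symplectic groups}\label{sec:sp}

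\subsection{Normalizations}
Fix an additive character $\psi$ of $F$ which is trivial on $\varpi\fo$ but not on $\fo$. We use $\psi$ for the $p$-adic Weil representations and its reduction for the finite ones.

Vertex lattices $\Lambda\subset W$ and their reductions $\bW_0,\bW_1$ are defined as before. Let $K_W$ be the stabilizer of $\Lambda$. The depth-zero supercuspidal representations of $\Sp(W)$ are the representations
\[
\pi=\cInd_{K_W}^{\Sp(W)}(\sigma_0\otimes\sigma_1)
\]
with $\sigma_i$ cuspidal \cite{MP}.

The theta correspondence matches the Whittaker data fixed above for even orthogonal groups with a Whittaker datum of $\Sp(W)$, which depends on $\psi$ \cite{AG}. We use this datum to define $\eta_\pi$. With this choice the following holds.

\begin{theorem}[{\cite[Theorems 4.1, 4.3 and 4.5]{AG}}]\label{AGsp}
Let $\pi$ be a supercuspidal representation of $\Sp(W)$. Let $\pi^\flat$, on $\OO(V)$, be its first nonzero theta lift in a Witt tower of even dimension and trivial discriminant. If $l=\dim V-\dim W-1$ is positive, then
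\[
\phi_{\pi^\flat}=\phi_\pi\oplus\mathbf{1}\boxtimes S_l,\qquad \eta_{\pi^\flat}|_{A_{\phi_\pi}}=\eta_\pi .
\]
\end{theorem}

The first nonzero theta lift of a cuspidal representation is irreducible and cuspidal, and no later lift has a cuspidal constituent; see \cite[Chapter 3]{MVW} and, for finite fields, \cite{AM}. Hence the representations $\sigma_i^\epsilon$ and $\pi^\epsilon$ of the introduction are well defined. The two reductions $\bV_0^\epsilon,\bV_1^\epsilon$ of $V^\epsilon$ have even dimension and the same type, so $V^\epsilon$ has trivial discriminant.

\subsection{The theta lift}
The following is again a normalized form of a result of Pan \cite{Pan}.

\begin{proposition}\label{lift}
The representation $\pi^\epsilon$ is the first nonzero theta lift of $\pi$ in the Witt tower of $V^\epsilon$.
\end{proposition}
\begin{proof}
Write $V=V^\epsilon$, with vertex lattice $L$ and stabilizer $K$, and let $\dim\bW_i=2n_i$. Choose a symplectic basis of $W$ adapted to $\Lambda$, and use it to realize the Weil representation on $\CS(V^{n_0+n_1})$. The lattice
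\[
A=\varpi\Lambda^\sharp\otimes L+\Lambda\otimes\varpi L^\sharp\subset W\otimes V
\]
is stable under $K_W\times K$. It is contained in its annihilator $A^\perp$ with respect to $\psi$, and
\[
A^\perp/A\cong(\bW_0\otimes\bV_0^\epsilon)\perp(\bW_1\otimes\bV_1^\epsilon).
\]
The vectors fixed by $A$ under the Heisenberg group form the space $\CS(n_0,n_1)$ from the proof of Proposition \ref{add}. This space is the Heisenberg representation of $A^\perp/A$. By Schur's lemma, $K_W\times K$ acts on it through the product of the two finite Weil representations, up to a character $\nu$.

The character $\nu$ is trivial on $K$, since both actions of $K$ are the natural permutation actions. It is also trivial on the intersection of $K_W$ with the unipotent radical of the Siegel parabolic subgroup, since there both actions are multiplication by $\psi$ of the same quadratic expression. The $K_W$-conjugates of this intersection contain all the root subgroups of $K_W$, and these generate $K_W$. Hence $\nu=1$.

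Thus the Weil representation contains $(\sigma_0\otimes\sigma_1)\otimes(\sigma_0^\epsilon\otimes\sigma_1^\epsilon)$ on restriction to $K_W\times K$. As in \eqref{eq:summand}, it has $\pi\otimes\pi^\epsilon$ as a direct summand. Since $\pi^\epsilon$ is supercuspidal, it is the first lift.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The conservation relation for cuspidal representations of finite symplectic groups \cite[Theorem 1.1]{MQZ} gives
\[
\dim\bV_i^++\dim\bV_i^-=2\dim\bW_i+2\qquad(i=0,1).
\]
Hence $\dim V^++\dim V^-=2\dim W+4$, and $\dim V^\epsilon\ge\dim W+2$ for at least one sign $\epsilon$. For any such sign, Proposition \ref{lift} and Theorem \ref{AGsp} express $(\phi_\pi,\eta_\pi)$ in terms of $(\phi_{\pi^\epsilon},\eta_{\pi^\epsilon})$ as claimed. The latter is given by Theorem \ref{main1}. \qed

\end{document}
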